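\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}
\usepackage[textheight=21cm, textwidth=15cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newproof{proof}{Proof}
\newproof{poA}{Proof of Theorem \ref{TH: Unconditional}}
\newproof{poB}{Proof of Theorem \ref{TH: Criterion}}
\newproof{poC}{Proof of Theorem \ref{TH: Rod}}
\newdefinition{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\RR}{\mathbb{R}}

\begin{document}

\begin{frontmatter}

\title{A reduction principle without spectral gaps for parabolic feedback systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider cocycles generated by equations $\dot u=-Au+Bf(\vartheta^{t}q,Cu)$, where $A$ is a positive self-adjoint operator with compact inverse and $f$ is Lipschitz. Inertial manifolds for such equations are usually constructed under a frequency inequality or a spectral gap condition. We prove that neither has to be assumed when $B$ and $C$ have finite rank or, more generally, are Hilbert--Schmidt in the energy scale. This covers boundary control problems in every space dimension and with every Lipschitz constant. The result is one endpoint of an exact criterion: all systems with $B$ and $C$ in given Schatten classes have inertial manifolds if and only if the normalized spectral gaps of $A$ do not form an $\ell^{r}$ sequence, where $r$ is determined by the classes. The classical gap condition is the other endpoint $r=\infty$. We also show that the energy scale is essential. The scalar heat equation on an interval with one nonlinear Dirichlet feedback may have no finite-dimensional invariant Lipschitz submanifold containing its attractor.
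\end{abstract}

\end{frontmatter}

\section{Introduction}

Let us first fix the setting and formulate the results.

Let $A$ be a self-adjoint operator in a real infinite-dimensional Hilbert space $\HH$, with an orthonormal basis of eigenvectors $e_{k}$ and eigenvalues $0<\lambda_{1}\leq\lambda_{2}\leq\ldots\to+\infty$. By $\HH_{s}$ we denote the associated scale of spaces with the norms $|u|_{s}=|A^{s/2}u|$. Let $\Xi$ and $\MM$ be real separable Hilbert spaces, let $B\in\mathcal{L}(\Xi,\HH_{-1})$ and $C\in\mathcal{L}(\HH_{1},\MM)$, and let $\vartheta^{t}$ be a flow on a metric space $\mathcal{Q}$. We study the feedback system
\begin{equation}
\label{EQ: Main}
\dot u=-Au+Bf(\vartheta^{t}q,Cu), \qquad q \in \mathcal{Q}.
\end{equation}

We write $\mathfrak{S}_{b}$ for the Schatten class with the norm $\|\cdot\|_{b}$. Thus $\mathfrak{S}_{2}$ is the Hilbert--Schmidt class, and by $\mathfrak{S}_{\infty}$ we mean the class of \textit{all bounded} operators. Fix $\beta,\gamma\in[0,1/2]$ and $b,c\in[2,\infty]$, and put
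\[
\theta:=\beta+\gamma,\qquad \frac1r:=\frac1b+\frac1c .
\]
We always exclude the case where both $\theta=1$ and $r=\infty$, in which \eqref{EQ: Main} may be ill-posed. Our hypotheses are the following.

\begin{enumerate}
\item[\textbf{(S1)}] $B=A^{\beta}B_{0}$ and $C=C_{0}A^{\gamma}$ with $B_{0}\in\mathfrak{S}_{b}(\Xi,\HH)$ and $C_{0}\in\mathfrak{S}_{c}(\HH,\MM)$.
\item[\textbf{(S2)}] The map $f\colon\mathcal{Q}\times\MM\to\Xi$ is continuous, $f(\cdot,0)$ is bounded, and for some $\Lambda>0$ we have $|f(q,y_{1})-f(q,y_{2})|\leq\Lambda|y_{1}-y_{2}|$ for all $q,y_{1},y_{2}$.
\end{enumerate}

Then weak solutions of \eqref{EQ: Main} define a cocycle $\psi^{t}(q,u_{0})$ in $\HH$ (see Section \ref{SEC: Amenable}). Following R.~A.~Smith \cite{Smith1986} and M.~Anikushin \cite{Anikushin2020}, for $\nu>0$ we call a solution $u$ defined on $\RR$ \textit{amenable} if
\[
\int_{-\infty}^{0}e^{2\nu t}|u(t)|^{2}dt<\infty .
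\]
Let $\mathfrak{A}_{\nu}(q)$ be the set of the values $u(0)$ of all amenable solutions at $q$. Bounded solutions are amenable, and $\psi^{t}(q,\mathfrak{A}_{\nu}(q))=\mathfrak{A}_{\nu}(\vartheta^{t}q)$.

For a positive $\nu\notin\sigma(A)$ let $\Pi$ be the orthogonal projector onto $\HH^{-}:=\operatorname{span}\{e_{k}\ |\ \lambda_{k}<\nu\}$. We say that the cocycle has an \textit{inertial manifold with exponent $\nu$} if the following two properties hold.
\begin{enumerate}
\item[\textbf{(IM1)}] For every $q$ the map $\Pi\colon\mathfrak{A}_{\nu}(q)\to\HH^{-}$ is bijective. Its inverse $\Phi(q,\cdot)$ is Lipschitz uniformly in $q$, and $\Phi\colon\mathcal{Q}\times\HH^{-}\to\HH$ is continuous.
\item[\textbf{(IM2)}] There is $K>0$ such that for all $q\in\mathcal{Q}$ and $u_{0}\in\HH$ some point $u^{*}_{0}\in\mathfrak{A}_{\nu}(q)$ satisfies
\[
|\psi^{t}(q,u_{0})-\psi^{t}(q,u^{*}_{0})|\leq Ke^{-\nu t}|u_{0}-\Phi(q,\Pi u_{0})|,\qquad t\geq0 .
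\]
\end{enumerate}

The reduction principle of \cite{Anikushin2020} asserts that $\Pi$, or a similar projector, is a homeomorphism on amenable sets. In applications its hypotheses are derived from a condition on the transfer function $W(p):=C(A+p)^{-1}B$. For the class \textbf{(S2)} this condition takes the form
\begin{enumerate}
\item[\textbf{(FI)}] $W_{*}(\nu):=\sup\limits_{\omega\in\RR}\|W(-\nu+i\omega)\|<\Lambda^{-1}$.
\end{enumerate}
It has to be checked for each problem. Our first theorem says that for feedback of finite rank it always holds for suitable $\nu$, whatever the spectrum of $A$ is.

\begin{theorem}
\label{TH: Unconditional}
Let $B\colon\Xi\to\HH_{-1}$ and $C\colon\HH_{1}\to\MM$ be Hilbert--Schmidt operators (for example, of finite rank) and let \textbf{(S2)} hold. Then there are arbitrarily large $\nu$ for which \textbf{(FI)} is satisfied and the cocycle has an inertial manifold with exponent $\nu$.

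If, moreover, $B\in\mathfrak{S}_{2}(\Xi,\HH)$ and $C\in\mathfrak{S}_{2}(\HH,\MM)$ are non-zero, then every subinterval of $(0,+\infty)$ of length $100\Lambda\|B\|_{2}\|C\|_{2}$ contains such a $\nu$. In particular, there is an inertial manifold whose dimension is at most the number of eigenvalues of $A$ below $100\Lambda\|B\|_{2}\|C\|_{2}$.
\end{theorem}

This is a special case of an exact criterion. In its negative part we exclude a much wider class of manifolds than those from \textbf{(IM1)}. A set $\mathcal{M}\subset\HH$ is a \textit{Lipschitz submanifold of dimension $N<\infty$} if every $u_{0}\in\mathcal{M}$ has a neighbourhood in $\mathcal{M}$ of the form
\begin{equation}
\label{EQ: Chart}
\{u_{0}+\zeta+h(\zeta)\ |\ \zeta\in\mathcal{O}\}.
\end{equation}
Here $P$ is a bounded projector of rank $N$, which may depend on $u_{0}$; $\mathcal{O}$ is an open neighbourhood of zero in $P\HH$; and $h\colon\mathcal{O}\to\operatorname{Ker}P$ is Lipschitz with $h(0)=0$. We call $\mathcal{M}$ a \textit{reducing manifold} of a semi-flow if it is positively invariant and contains all bounded complete trajectories. No attraction property is required.

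Define the \textit{normalized spectral gaps} by
\[
g_{k}:=\frac{\lambda_{k+1}-\lambda_{k}}{\lambda_{k+1}^{\theta}},\qquad k=1,2,\ldots
\]

\begin{theorem}
\label{TH: Criterion}
For given $A,\beta,\gamma,b,c$ the following statements are equivalent.
\begin{enumerate}
\item[1)] The sequence $(g_{k})$ does not belong to $\ell^{r}$.
\item[2)] For all $B,C$ satisfying \textbf{(S1)} we have $\liminf_{\nu\to+\infty}W_{*}(\nu)=0$.
\item[3)] Every system \eqref{EQ: Main} satisfying \textbf{(S1)} and \textbf{(S2)} has inertial manifolds with arbitrarily large exponents.
\item[4)] Every autonomous system \eqref{EQ: Main} satisfying \textbf{(S1)} and \textbf{(S2)} with a bounded $f\in C^{\infty}$ has a reducing manifold.
\end{enumerate}
\end{theorem}

For $r=\infty$ item 1) says that the normalized gaps are unbounded, which is the classical spectral gap condition. For $1<r<\infty$ it allows the gaps to tend to zero, and for $r=1$ it is always true.

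Theorem \ref{TH: Unconditional} applies to a rod in which the heat \textit{flux} at one end is an arbitrary Lipschitz function of the temperature at the other end. If the \textit{temperature} is controlled instead of the flux, the control operator no longer takes values in $\HH_{-1}$. The problem remains well-posed, but the conclusion fails completely.

\begin{theorem}
\label{TH: Rod}
There exist a number $a>0$, which can be taken arbitrarily small, and a trigonometric polynomial $f$ such that the problem
\begin{equation}
\label{EQ: Rod}
u_{t}=u_{xx}\ \ (0<x<1),\qquad u_{x}(t,0)=au(t,0),\qquad u(t,1)=f(u(t,0))
\end{equation}
generates a semi-flow in $L_{2}(0,1)$ that has a compact global attractor and no reducing manifold.
\end{theorem}

Let us compare these results with earlier work. Inertial manifolds were introduced by C.~Foias, G.~R.~Sell and R.~Temam \cite{FST1988} under a gap condition, whose sharp form is due to M.~Miklav\v{c}i\v{c} \cite{Miklavcic1991} and A.~V.~Romanov \cite{Romanov1994}. That inequalities of the type \textbf{(FI)} yield inertial manifolds is known from \cite{Miklavcic1991,Smith1994,Anikushin2022,AnikushinGeom}, where they appear as hypotheses. Existence results beyond the gap condition, such as spatial averaging \cite{MPS1988} and the one-dimensional theory \cite{KZ2017,KZ2018,Kukavica2026}, rely on the geometry of the domain. Theorem \ref{TH: Unconditional} uses no information on the domain or on the spectrum. For $r=\infty$ and $\theta=0$ the equivalence in Theorem \ref{TH: Criterion} is essentially known, the negative part being due to Romanov \cite{Romanov2000} and to A.~Eden, V.~Kalantarov and S.~Zelik \cite{EKZ2013}; see the survey \cite{Zelik2014}. To our knowledge, all the cases with $r<\infty$ are new.

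Earlier examples without inertial manifolds include abstract equations \cite{EKZ2013}, an equation with a singular integral operator \cite{Romanov2014} and reaction--diffusion--advection systems on the circle \cite{KZ2018}. On the other hand, dissipative scalar local equations of second order on the circle do have inertial manifolds \cite{KZ2018,Kukavica2026}. In Theorem \ref{TH: Rod} the equation is the scalar linear heat equation, and the nonlinearity is one function of one variable.

The positive results come from estimating the size of the set of $\nu$ for which \textbf{(FI)} fails, rather than from looking for a good gap. For $r=1$ the estimate is a vector-valued form of Boole's lemma \cite{Boole1857,Loomis1946}. It belongs to the circle of ideas used for boundary values of operator functions in scattering theory (see \cite{Naboko1987}), and we claim no novelty for this case of the estimate itself. The negative results are based on Romanov's idea \cite{Romanov2000} of two stationary points that force opposite parities of the dimension, in the block form used in \cite{EKZ2013}. That argument needs tangent spaces at the stationary points and so applies to $C^{1}$-manifolds. We extend it to Lipschitz submanifolds under a non-resonance condition.

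\begin{remark}
Theorem \ref{TH: Criterion} is a statement about whole classes of systems. For a pointwise nonlinearity acting in the entire domain, written with $B_{0}=C_{0}=I$, it gives only the classical condition. In particular, it does not decide whether the Navier--Stokes equations on a torus have inertial manifolds.
\end{remark}

The plan of the paper is the following. In Section \ref{SEC: Amenable} we derive \textbf{(IM1)} and \textbf{(IM2)} from \textbf{(FI)}. In Section \ref{SEC: Frequency} we estimate the set where \textbf{(FI)} fails and prove Theorem \ref{TH: Unconditional}. Section \ref{SEC: Parity} contains the parity obstruction and the proof of Theorem \ref{TH: Criterion}. Applications are given in Section \ref{SEC: Applications}, and Theorem \ref{TH: Rod} is proved in Section \ref{SEC: Rod}. A lemma on linear semigroups is placed in \ref{SEC: Appendix}. The letter $K$ denotes constants that may change from line to line. Spectral notions refer to complexifications.

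\section{Amenable sets under the frequency inequality}
\label{SEC: Amenable}

Let \textbf{(S1)} and \textbf{(S2)} hold. Since $\theta<1$ or $r<\infty$, at least one of the operators $B^{*}\colon\HH_{1}\to\Xi$ and $C\colon\HH_{1}\to\MM$ is compact. If $S$ denotes this operator, then for every $\varepsilon>0$ we have Ehrling's inequality
\begin{equation}
\label{EQ: Ehrling}
|Sv|\leq\varepsilon|v|_{1}+K_{\varepsilon}|v|,\qquad v\in\HH_{1}.
\end{equation}
Hence $\Lambda|B^{*}v|\,|Cv|\leq\frac12|v|_{1}^{2}+K|v|^{2}$, and the map $v\mapsto Av-Bf(q,Cv)+Kv$ is Lipschitz and strongly monotone from $\HH_{1}$ to $\HH_{-1}$. By the theory of monotone operators (Chapter 2 of \cite{Lions1969}), for every $u_{0}\in\HH$ and $T>0$ equation \eqref{EQ: Main} has a unique solution $u\in L_{2}(0,T;\HH_{1})\cap C([0,T];\HH)$ with $\dot u\in L_{2}(0,T;\HH_{-1})$ and $u(0)=u_{0}$. It depends continuously on $(q,u_{0})$. For two solutions $u,v$ at the same $q$ the energy identity gives
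\begin{align}
\label{EQ: EnergyDiff}
\sup_{[0,T]}|u-v|^{2}+\int_{0}^{T}|u-v|_{1}^{2}dt&\leq K_{T}|u(0)-v(0)|^{2},\\
\label{EQ: Energy}
\int_{s}^{s+1}|u|_{1}^{2}dt&\leq K(1+|u(s)|^{2}).
\end{align}

The next proposition follows the method of \cite{Miklavcic1991} (see also \cite{Zelik2014}). We give the proof since both $B$ and $C$ may be unbounded in $\HH$.

\begin{proposition}
\label{PROP: Manifold}
Suppose $\nu>0$, $\nu\notin\sigma(A)$ and \textbf{(FI)} holds. Then the cocycle has an inertial manifold with exponent $\nu$.
\end{proposition}
\begin{proof}
For a Hilbert space $\mathbb{E}$ let $L_{\nu}(\mathbb{E})$ be the space of functions $v\colon\RR\to\mathbb{E}$ with the finite norm $\|e^{\nu t}v\|_{L_{2}}$. Let $L^{-}_{\nu}(\mathbb{E})$ be the subspace of functions vanishing for $t>0$.

The operators $(A-\nu+i\omega)^{-1}\colon\HH_{-1}\to\HH_{1}$ are bounded uniformly in $\omega$. By the Plancherel theorem, for $\eta\in L_{\nu}(\HH_{-1})$ the equation $\dot v+Av=\eta$ has a unique solution $v=G\eta\in L_{\nu}(\HH_{1})$, and
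\begin{equation}
\label{EQ: Green}
\|G\eta\|_{L_{\nu}(\HH_{1})}+\sup_{t}e^{\nu t}|G\eta(t)|\leq K\|\eta\|_{L_{\nu}(\HH_{-1})},\qquad \|CGB\|\leq W_{*}(\nu).
\end{equation}
For $\lambda_{k}<\nu$ the $k$-th coordinate of $G\eta(t)$ is $-\int_{t}^{\infty}e^{-\lambda_{k}(t-s)}\eta_{k}(s)ds$. Therefore $\Pi G\eta(0)=0$ for $\eta\in L_{\nu}^{-}(\HH_{-1})$.

1) Let $u$ be amenable at $q$. Multiplying \eqref{EQ: Energy} by $e^{2\nu s}$ and integrating, we get $\int_{-\infty}^{0}e^{2\nu t}|u|_{1}^{2}dt<\infty$. So the function $\xi$ equal to $f(\vartheta^{t}q,Cu(t))$ for $t\leq0$ and to zero for $t>0$ lies in $L_{\nu}^{-}(\Xi)$. For $t\leq 0$ the difference $u-GB\xi$ solves $\dot v+Av=0$ and is square integrable with the weight $e^{2\nu t}$. Thus its coordinates with $\lambda_{k}>\nu$ vanish, and with $\zeta:=\Pi u(0)$ we have
\begin{align}
\label{EQ: Repr}
u(t)&=e^{-At}\zeta+GB\xi(t),\\
\label{EQ: Fixed}
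\xi(t)&=f\bigl(\vartheta^{t}q,\,Ce^{-At}\zeta+CGB\xi(t)\bigr)
\end{align}
for $t\leq0$. Conversely, let $\zeta\in\HH^{-}$ and let $\xi\in L^{-}_{\nu}(\Xi)$ solve \eqref{EQ: Fixed}. Then \eqref{EQ: Repr}, continued to $t>0$ by the cocycle, is an amenable solution with $\Pi u(0)=\zeta$.

By \eqref{EQ: Green} and \textbf{(FI)}, the right-hand side of \eqref{EQ: Fixed} is a contraction in $L_{\nu}^{-}(\Xi)$ with the constant $\Lambda W_{*}(\nu)$. It is Lipschitz in $\zeta$ uniformly in $(q,\xi)$, and it is continuous in $q$ by dominated convergence. Hence the fixed point is unique, uniformly Lipschitz in $\zeta$ and continuous in $(q,\zeta)$. This proves \textbf{(IM1)} with $\Phi(q,\zeta)=\zeta+GB\xi(0)$.

2) Let $u(t)=\psi^{t}(q,u_{0})$ and let $v$ be the amenable solution with $v(0)=\Phi(q,\Pi u_{0})$. Take a smooth $\chi\colon\RR\to[0,1]$ equal to $0$ for $t\leq0$ and to $1$ for $t\geq1$, and put $\widetilde u:=v+\chi(u-v)$. We omit the first argument of $f$. The residual
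\[
\eta:=\dot{\widetilde u}+A\widetilde u-Bf(C\widetilde u)=\dot\chi(u-v)+B\bigl[(1-\chi)f(Cv)+\chi f(Cu)-f(C\widetilde u)\bigr]
\]
is supported in $[0,1]$, and $\|\eta\|_{L_{\nu}(\HH_{-1})}\leq K|u_{0}-v(0)|$ by \eqref{EQ: EnergyDiff}. By the contraction principle the equation
\[
\xi=f\bigl(C\widetilde u+CG(B\xi-\eta)\bigr)-f(C\widetilde u)
\]
has a solution $\xi\in L_{\nu}(\Xi)$ with $\|\xi\|\leq K\|\eta\|$. Then $u^{*}:=\widetilde u+G(B\xi-\eta)$ is an amenable solution of \eqref{EQ: Main}. Now \textbf{(IM2)} with $u_{0}^{*}=u^{*}(0)$ follows from \eqref{EQ: Green} and, for $0\leq t\leq1$, from \eqref{EQ: EnergyDiff}. \qed
\end{proof}

\section{The set where the frequency inequality fails}
\label{SEC: Frequency}

Put $d(\nu):=\operatorname{dist}(\nu,\sigma(A))$ and let $E(\cdot)$ be the spectral measure of $A$. We write $|X|$ for the Lebesgue measure of $X\subset\RR$ and ignore the countable set $\sigma(A)$. Our aim is the following inequality for bounded $B$ and $C$.

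\begin{proposition}
\label{PROP: Maximal}
Let $B\in\mathfrak{S}_{b}(\Xi,\HH)$, $C\in\mathfrak{S}_{c}(\HH,\MM)$ and $r<\infty$. Then for every $t>0$
\begin{equation}
\label{EQ: Maximal}
\int_{\{W_{*}\geq t\}}d(\nu)^{r-1}d\nu\leq K_{r}\left(\frac{\|B\|_{b}\|C\|_{c}}{t}\right)^{r},
\end{equation}
where $K_{r}$ depends only on $r$, and $K_{1}=96$.
\end{proposition}

We need two lemmas.

\begin{lemma}
\label{LEM: Boole}
Let $F(z)=\sum_{k=1}^{n}m_{k}/(\lambda_{k}-z)$ with real $m_{k}$, and let $F_{*}(\nu):=\sup_{\omega}|F(\nu+i\omega)|$. Then $|\{F_{*}>t\}|\leq16t^{-1}\sum|m_{k}|$.
\end{lemma}
\begin{proof}
Suppose first that all $m_{k}\geq0$ and $m:=\sum m_{k}>0$. Boole's lemma \cite{Boole1857,Loomis1946} states that the set $Y:=\{x\in\RR\ |\ |F(x)|>t\}$ has measure $2m/t$.

For $w$ in the upper half-plane let $\phi(w)\in(0,\pi)$ be the angle under which $[-t,t]$ is seen from $w$. This function is harmonic, and $\phi(w)<\pi/2$ exactly when $|w|>t$. Since $F$ maps the upper half-plane into itself, $1-\phi(F(z))/\pi$ is a bounded harmonic function there. Off a finite set its boundary values are those of the indicator of $Y$, so it is the Poisson integral of this indicator.

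Hence $F_{*}(\nu)>t$ implies that the Poisson integral exceeds $1/2$ at some point $\nu+i\omega$ with $\omega>0$. Then the Hardy--Littlewood maximal function of the indicator exceeds $1/2$ at $\nu$. On the line the weak type inequality for the maximal function holds with the constant $2$. This gives $|\{F_{*}>t\}|\leq4|Y|=8m/t$.

In general we apply this bound with $t/2$ in place of $t$ to the terms with positive and with negative $m_{k}$ separately. \qed
\end{proof}

\begin{lemma}
\label{LEM: Superadditive}
Let $B\in\mathfrak{S}_{b}(\Xi,\HH)$, $C\in\mathfrak{S}_{c}(\HH,\MM)$ and $r<\infty$. For an interval $I$ put
\[
m(I):=\bigl(\|E(I)B\|_{b}\,\|CE(I)\|_{c}\bigr)^{r}.
\]
Then $\sum_{i}m(I_{i})\leq m(\RR)$ for every family of disjoint intervals $I_{i}$.
\end{lemma}
\begin{proof}
Let $b<\infty$ and $E_{i}:=E(I_{i})$. Taking the block diagonal part of an operator does not increase its norm in $\mathfrak{S}_{b/2}$, because $b/2\geq1$ (see Chapter III of \cite{GohbergKrein1969}). Therefore
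\[
\sum_{i}\|E_{i}B\|_{b}^{b}=\Bigl\|\sum_{i}E_{i}BB^{*}E_{i}\Bigr\|_{b/2}^{b/2}\leq\|B\|_{b}^{b}.
\]
So the $\ell^{b}$-norm of the sequence $\|E_{i}B\|_{b}$ is at most $\|B\|_{b}$, which is also obvious for $b=\infty$. The same holds for $C$, and H\"{o}lder's inequality finishes the proof. \qed
\end{proof}

\begin{proof}[Proof of Proposition \ref{PROP: Maximal}]
Case $r=1$. Here $b=c=2$. Consider the real operators $w_{k}\xi:=(\xi,B^{*}e_{k})Ce_{k}$. They satisfy
\[
\sum_{k}\|w_{k}\|_{2}=\sum_{k}|B^{*}e_{k}|\,|Ce_{k}|\leq\|B\|_{2}\|C\|_{2},
\]
and $W(-z)$ is the limit of $W_{n}(z):=\sum_{k\leq n}w_{k}/(\lambda_{k}-z)$.

Let $X_{n}$ be the set of $\nu$ such that $\|W_{n}(\nu+i\omega)\|_{2}>t$ for some $\omega$. Let $\mathbf{g}$ be a standard Gaussian vector in the real span of $w_{1},\ldots,w_{n}$, endowed with the Hilbert--Schmidt scalar product, and put
\[
F^{\mathbf{g}}(z):=\sum_{k\leq n}\frac{(w_{k},\mathbf{g})}{\lambda_{k}-z}.
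\]
If $\nu\in X_{n}$, then for some $\omega$ the real or the imaginary part of $W_{n}(\nu+i\omega)$ has norm greater than $t/\sqrt2$. The modulus of a standard normal variable exceeds $\sqrt2/3$ with probability greater than $1/2$. Hence $F^{\mathbf{g}}_{*}(\nu)>t/3$ with probability at least $1/2$. Fubini's theorem and Lemma \ref{LEM: Boole} give
\[
\tfrac12|X_{n}|\leq\mathsf{E}\,|\{F_{*}^{\mathbf{g}}>t/3\}|\leq\frac{48}{t}\sum_{k\leq n}\mathsf{E}|(w_{k},\mathbf{g})|\leq\frac{48}{t}\|B\|_{2}\|C\|_{2}.
\]
Every $\nu$ with $W_{*}(\nu)>t$ belongs to $X_{n}$ for all large $n$. By Fatou's lemma, $|\{W_{*}>t\}|\leq96t^{-1}\|B\|_{2}\|C\|_{2}$. Using this for levels increasing to $t$, we obtain \eqref{EQ: Maximal}.

Case $1<r<\infty$. By homogeneity we may take $t=1$. For $k\geq1$ let $I_{k}(\nu)$ be the open interval with centre $\nu$ and radius $\rho_{k}(\nu):=2^{k}d(\nu)$. We split the spectrum into the parts where $\rho_{k}(\nu)/2\leq|\lambda-\nu|<\rho_{k}(\nu)$ and get
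\[
W_{*}(\nu)\leq2\sum_{k\geq1}\frac{m(I_{k}(\nu))^{1/r}}{\rho_{k}(\nu)} .
\]
Put $\varkappa:=(r-1)/(2r)$ and $\delta:=(2^{\varkappa}-1)/4$, so that $2\delta\sum_{k\geq1}2^{-\varkappa k}<1$. Then $\{W_{*}\geq1\}$ is covered by the sets
\[
Z_{k}:=\bigl\{\nu\ |\ \rho_{k}(\nu)^{r}\leq\delta^{-r}2^{\varkappa rk}m(I_{k}(\nu))\bigr\},\qquad k\geq1 .
\]

Fix $k$. The radii $\rho_{k}$ are bounded on $Z_{k}$. By Vitali's covering lemma there are points $\nu_{i}\in Z_{k}$ with disjoint intervals $I_{k}(\nu_{i})$ and the following property: for each $\nu\in Z_{k}$ the interval $I_{k}(\nu)$ meets some $I_{k}(\nu_{i})$ with $\rho_{k}(\nu)\leq2\rho_{k}(\nu_{i})$. For this $i$ we have $|\nu-\nu_{i}|\leq3\rho_{k}(\nu_{i})$ and $d(\nu)\leq2^{1-k}\rho_{k}(\nu_{i})$. From this and Lemma \ref{LEM: Superadditive},
\[
\int_{Z_{k}}d(\nu)^{r-1}d\nu\leq6\cdot2^{(1-k)(r-1)}\sum_{i}\rho_{k}(\nu_{i})^{r}\leq6\cdot2^{r-1}\delta^{-r}\,2^{-k(r-1)/2}\,m(\RR).
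\]
Summation over $k$ gives \eqref{EQ: Maximal}. \qed
\end{proof}

Now we return to unbounded $B$ and $C$.

\begin{proposition}
\label{PROP: Liminf}
Let \textbf{(S1)} hold and $(g_{k})\notin\ell^{r}$. Then $\liminf_{\nu\to+\infty}W_{*}(\nu)=0$.
\end{proposition}
\begin{proof}
We have $W(-z)=C_{0}A^{\theta}(A-z)^{-1}B_{0}$. Suppose $r=\infty$. The function $\lambda^{\theta}/|\lambda-\nu|$ increases for $\lambda<\nu$ and decreases for $\lambda>\nu$. Hence at the midpoint $\nu$ of a non-empty gap $(\lambda_{k},\lambda_{k+1})$ we have $W_{*}(\nu)\leq2\|B_{0}\|\|C_{0}\|/g_{k}$, and the statement follows.

Suppose $r<\infty$ and assume, on the contrary, that $W_{*}(\nu)\geq2\varepsilon>0$ for all large $\nu$. For $\nu=\operatorname{Re}z\in[2^{n},2^{n+1})$ put $J_{n}:=[2^{n-1},2^{n+2})$ and $E_{n}:=E(J_{n})$, and write
\begin{equation}
\label{EQ: NearFar}
W(-z)=C_{0}E_{n}(A-z)^{-1}A^{\theta}E_{n}B_{0}+C_{0}A^{\theta}(A-z)^{-1}(I-E_{n})B_{0}.
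\end{equation}

The second term tends to zero in norm as $\nu\to+\infty$, uniformly in $\operatorname{Im}z$. Indeed, for $\lambda\notin J_{n}$ we have $\lambda^{\theta}/|\lambda-z|\leq2\lambda^{\theta}/\max(\lambda,\nu)$. If $\theta<1$, this is at most $2\nu^{\theta-1}$. If $\theta=1$, the middle factor of the second term is the product of a diagonal contraction and the operator $D_{\nu}:=2\min(1,A/\nu)$. The self-adjoint operators $D_{\nu}$ tend to zero strongly, and one of $B_{0}$, $C_{0}$ is compact. So $\|D_{\nu}B_{0}\|\to0$ or $\|C_{0}D_{\nu}\|\to0$.

Thus for large $n$ and all $\nu\in[2^{n},2^{n+1})$ the supremum over $\operatorname{Im}z$ of the norm of the first term in \eqref{EQ: NearFar} is at least $\varepsilon$. We apply Proposition \ref{PROP: Maximal} to the operators $A^{\theta}E_{n}B_{0}$ and $C_{0}E_{n}$ and obtain
\[
\int_{2^{n}}^{2^{n+1}}d(\nu)^{r-1}\nu^{-\theta r}d\nu\leq K_{r}4^{\theta r}\varepsilon^{-r}\bigl(\|E_{n}B_{0}\|_{b}\|C_{0}E_{n}\|_{c}\bigr)^{r}.
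\]
The intervals $J_{n}$ form three disjoint families, so the right-hand side is summable in $n$ by Lemma \ref{LEM: Superadditive}. On the other hand,
\[
\int_{\lambda_{k}}^{\lambda_{k+1}}d(\nu)^{r-1}\nu^{-\theta r}d\nu\geq\frac{2^{1-r}}{r}g_{k}^{r}.
\]
Hence $(g_{k})\in\ell^{r}$, which is a contradiction. \qed
\end{proof}

\begin{poA}
We have \textbf{(S1)} with $\beta=\gamma=1/2$ and $b=c=2$, so $r=1$ and $g_{k}=1-\lambda_{k}/\lambda_{k+1}$. Since $\prod_{k<n}(1-g_{k})=\lambda_{1}/\lambda_{n}\to0$, the series $\sum g_{k}$ diverges. The first statement now follows from Propositions \ref{PROP: Liminf} and \ref{PROP: Manifold}. For the second one we use \eqref{EQ: Maximal} with $r=1$ and $t=\Lambda^{-1}$. It shows that \textbf{(FI)} fails on a set of measure at most $96\Lambda\|B\|_{2}\|C\|_{2}$. \qed
\end{poA}

\section{Parity of reducing manifolds}
\label{SEC: Parity}

In this section $\varphi^{t}$ is a continuous semi-flow in $\HH$ with the following property.
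\begin{enumerate}
\item[\textbf{(D)}] There is a bounded set absorbing all bounded sets, orbits of bounded sets are bounded, and $\varphi^{t}$ is a compact map for $t>0$.
\end{enumerate}
Such a semi-flow has a compact global attractor, which consists of the bounded complete trajectories. For a stationary point $u_{0}$ we consider two conditions.
\begin{enumerate}
\item[\textbf{(L1)}] There is a $C_{0}$-semigroup $T(t)$ with generator $L$ such that for every $t>0$ the operator $T(t)$ is compact and injective, and
\[
|\varphi^{t}(u)-\varphi^{t}(v)-T(t)(u-v)|=o(|u-v|)\quad\text{as } u,v\to u_{0}.
\]
\item[\textbf{(L2)}] All eigenvalues of $L$ are algebraically simple, and a sum of an odd number of distinct non-real eigenvalues is never real.
\end{enumerate}
Let both conditions hold. We call $u_{0}$ \textit{even} if $L$ has no real eigenvalues. We call $u_{0}$ \textit{odd} if $L$ has exactly one real eigenvalue $\alpha$, and $\alpha$ is positive and greater than the real parts of all other eigenvalues. In the latter case $e$ denotes a unit eigenvector for $\alpha$, and $v\mapsto\ell(v)e$ is the corresponding spectral projector. Since the semigroup is compact,
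\begin{equation}
\label{EQ: Dominant}
e^{-\alpha t}\bigl\|T(t)|_{\operatorname{Ker}\ell}\bigr\|\to0\quad\text{as }t\to+\infty .
\end{equation}

\begin{lemma}
\label{LEM: Unstable}
Let $0$ be an odd stationary point. Then there are non-zero points $u$ of the attractor, arbitrarily close to $0$, such that $|u|\leq2\ell(u)$.
\end{lemma}
\begin{proof}
By \eqref{EQ: Dominant} we can choose $s>0$ such that $M:=e^{\alpha s}\geq4$ and the norm of $T(s)$ on $\operatorname{Ker}\ell$ is at most $M/4$. Consider the closed cone $\mathcal{U}:=\{u\ |\ |u-\ell(u)e|\leq\ell(u)\}$, on which $|u|\leq2\ell(u)$. By \textbf{(L1)} there is $\varepsilon>0$ such that for $u\in\mathcal{U}$ with $\ell(u)\leq\varepsilon$ we have
\[
\varphi^{s}(u)\in\mathcal{U},\qquad 2\ell(u)\leq\ell(\varphi^{s}(u))\leq2M\ell(u).
\]
We iterate $\varphi^{s}$ starting from $e/n$ until $\ell$ first exceeds $\varepsilon$. Denote the last point by $u_{n}^{0}$ and the preceding ones by $u_{n}^{-1},u_{n}^{-2},\ldots$ Their number tends to infinity with $n$, they lie in $\mathcal{U}$, and
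\[
(2M)^{-k}\varepsilon\leq\ell(u_{n}^{-k})\leq2^{1-k}\varepsilon,\qquad k\geq1 .
\]
Since $\varphi^{s}$ is compact, along a subsequence $u_{n}^{-k}\to u^{-k}$ for every $k$. The points $u^{-k}\in\mathcal{U}\setminus\{0\}$ form a backward orbit of $\varphi^{s}$ tending to zero. By \textbf{(D)} they lie on a bounded complete trajectory. \qed
\end{proof}

\begin{proposition}
\label{PROP: Parity}
Let $\mathcal{M}$ be a reducing manifold of dimension $N$. If there is an even stationary point, then $N$ is even. If there is an odd stationary point, then $N$ is odd.
\end{proposition}
\begin{proof}
We move the stationary point to the origin. Take a chart \eqref{EQ: Chart} at this point and put $\Gamma(\zeta):=\zeta+h(\zeta)$. Differences of points from this chart lie in the closed cone
\[
\mathcal{K}:=\{v\ |\ |v|\leq R|Pv|\},\qquad R:=1+\operatorname{Lip}h .
\]
By Rademacher's theorem, which holds for Lipschitz maps from $\RR^{N}$ to a Hilbert space, $\Gamma$ is differentiable almost everywhere. Let $\zeta_{n}\to0$ be any sequence of points of differentiability. Passing to a subsequence, we may assume that $\Gamma'(\zeta_{n})\zeta\to D\zeta$ weakly for every $\zeta\in P\HH$. Since $PD\zeta=\zeta$, the range $X$ of $D$ has dimension $N$. We claim that
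\begin{equation}
\label{EQ: InCone}
T(t)X\subset\mathcal{K}\quad\text{for all }t>0 .
\end{equation}

Fix $t$ and $\zeta$. For large $n$ and small $s$ the points $\varphi^{t}(\Gamma(\zeta_{n}+s\zeta))$ belong to $\mathcal{M}$ and are close to zero, so they belong to the chart. Hence
\[
s^{-1}\bigl[\varphi^{t}(\Gamma(\zeta_{n}+s\zeta))-\varphi^{t}(\Gamma(\zeta_{n}))\bigr]\in\mathcal{K}.
\]
Letting $s\to0$ and using \textbf{(L1)}, we see that the distance from $T(t)\Gamma'(\zeta_{n})\zeta$ to $\mathcal{K}$ tends to zero as $n\to\infty$. Since $T(t)$ is compact, these vectors converge in norm to $T(t)D\zeta$. This proves \eqref{EQ: InCone}.

If the point is even, then $N$ is even by \eqref{EQ: InCone} and Lemma \ref{LEM: Linear} from the appendix.

Let the point be odd. The points $u$ given by Lemma \ref{LEM: Unstable} lie in $\mathcal{M}$ and satisfy $\ell(u)\geq|Pu|/(2\|P\|)$. So $N\geq1$, and the Lipschitz constant of $\ell\circ\Gamma$ on every small ball centred at zero is at least $1/(2\|P\|)$. Therefore we can choose the sequence $\zeta_{n}$ above so that $\|\ell\circ\Gamma'(\zeta_{n})\|\geq1/(4\|P\|)$. Then $\ell\circ D\neq0$. Consequently, $X':=X\cap\operatorname{Ker}\ell$ has dimension $N-1$ and there is $v_{1}\in X$ with $\ell(v_{1})=1$. By \eqref{EQ: Dominant}, the vectors $e(t):=e^{-\alpha t}T(t)v_{1}$ tend to $e$.

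Let $t\geq 1$, $v\in T(t)X'$ and $s\in\RR$. Then $v+se(t)\in T(t)X$ and $\ell(v+se(t))=s$. From \eqref{EQ: InCone} we get
\[
|v|+|s|\leq K|v+se(t)|\leq KR\,|Pv+sPe|+KR\|P\|\,|s|\,|e(t)-e|
\]
with $K$ independent of $t$. Thus $|v|+|s|/2\leq KR\,|Pv+sPe|$ for all large $t$. In particular, $Pe\neq0$. Let $P'$ be the composition of $P$ with the quotient map $P\HH\to P\HH/\RR Pe\cong\RR^{N-1}$. Taking the infimum over $s$, we obtain $|v|\leq KR\,|P'v|$ for $v\in T(t)X'$ and large $t$. Now Lemma \ref{LEM: Linear}, applied to the restriction of $T(t)$ to $\operatorname{Ker}\ell$, shows that $N-1$ is even. \qed
\end{proof}

\begin{poB}
The implications $1)\Rightarrow2)$ and $2)\Rightarrow3)$ are Propositions \ref{PROP: Liminf} and \ref{PROP: Manifold}. In the autonomous case \textbf{(IM1)} shows that $\mathfrak{A}_{\nu}$ is a reducing manifold, so $3)\Rightarrow4)$. It remains to assume that $(g_{k})\in\ell^{r}$ and to construct a system that violates 4).

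Step 1: the operators $B$ and $C$. Take $\Xi=\MM=\HH$. If $r=\infty$, put $B_{0}=C_{0}=I$. If $r<\infty$, put $s_{k}:=g_{k-1}+g_{k}+2^{-k}$, where $g_{0}:=0$, and
\[
B_{0}e_{k}:=s_{k}^{r/b}e_{k},\qquad C_{0}e_{k}:=s_{k}^{r/c}e_{k}.
\]
Then \textbf{(S1)} holds. Write $Be_{k}=B_{k}e_{k}$ and $Ce_{k}=C_{k}e_{k}$ for $k\geq1$. Since $\theta<1$ or $r<\infty$, we have $1-\lambda_{k}/\lambda_{k+1}=g_{k}\lambda_{k+1}^{\theta-1}\to0$. It follows that in both cases there is $\delta>0$ such that
\begin{equation}
\label{EQ: Lower}
\min(B_{k}C_{k+1},B_{k+1}C_{k})\geq\delta G_{k},\qquad G_{k}:=\lambda_{k+1}-\lambda_{k}+2^{-k}.
\end{equation}

Step 2: two linear systems. For $\kappa_{k}\in(G_{k},2G_{k})$ let $R_{k}$ be the operator that sends $e_{k}$ to $\kappa_{k}e_{k+1}$, $e_{k+1}$ to $-\kappa_{k}e_{k}$, and the other basis vectors to zero. On the span of $e_{k}$ and $e_{k+1}$ the operator $-A+R_{k}$ has the eigenvalues
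\[
-\tfrac12(\lambda_{k}+\lambda_{k+1})\pm i\omega_{k},\qquad \omega_{k}=\sqrt{\kappa_{k}^{2}-\tfrac14(\lambda_{k+1}-\lambda_{k})^{2}}>0 .
\]
We choose the numbers $\kappa_{k}$ successively so that the $\omega_{k}$ are linearly independent over $\mathbb{Q}$. Put
\[
L_{0}:=-A+\sum_{k\text{ odd}}R_{k},\qquad L_{1}:=-A+(\lambda_{1}+1)(\cdot,e_{1})e_{1}+\sum_{k\text{ even}}R_{k}.
\]
By \eqref{EQ: Lower} we have $L_{i}=-A+BF_{i}C$ with bounded block diagonal operators $F_{0}$ and $F_{1}$. By \eqref{EQ: Ehrling} the forms of $-L_{i}$ are coercive on $\HH_{1}$ after a shift. So the $L_{i}$ generate analytic compact semigroups $T_{i}(t)$, and analyticity implies injectivity. Both operators satisfy \textbf{(L2)}. The operator $L_{0}$ has no real eigenvalues. The only real eigenvalue of $L_{1}$ is $1$, and its other eigenvalues have negative real parts.

Step 3: the nonlinearity. Using smooth cut-off functions of the norm, we take a bounded Lipschitz map $f\in C^{\infty}(\HH,\HH)$ such that for some $\varepsilon>0$
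\begin{align*}
f(y)&=F_{0}y&&\text{for }|y|\leq\varepsilon,\\
f(y)&=\lambda_{1}B_{1}^{-1}e_{1}+F_{1}(y-Ce_{1})&&\text{for }|y-Ce_{1}|\leq\varepsilon .
\end{align*}
Then $z_{0}:=0$ and $z_{1}:=e_{1}$ are stationary points of \eqref{EQ: Main}. The term $Bf$ is bounded in $\HH_{-1}$, and the norm of $e^{-At}\colon\HH_{-1}\to\HH_{1/2}$ is integrable over $(0,\infty)$. So $\varphi^{t}(u)-e^{-At}u$ is uniformly bounded in $\HH_{1/2}$, and \textbf{(D)} holds.

Let us check \textbf{(L1)} at $z_{i}$. Fix $t>0$. Let $u$ and $v$ be solutions starting within distance $\rho$ of $z_{i}$, and put $w:=u-v$. The function
\[
\xi:=f(Cu)-f(Cv)-F_{i}Cw
\]
satisfies $|\xi|\leq K|Cw|$. It vanishes outside the set $Y\subset[0,t]$ of those times when $|C(u-z_{i})|>\varepsilon$ or $|C(v-z_{i})|>\varepsilon$. By \eqref{EQ: EnergyDiff} and Chebyshev's inequality, $|Y|\leq K\rho^{2}$. For a unit vector $\zeta\in\HH$ put $w^{*}(s):=T_{i}(t-s)^{*}\zeta$. Then
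\[
|(w(t)-T_{i}(t)w(0),\zeta)|=\Bigl|\int_{Y}(\xi,B^{*}w^{*})ds\Bigr|\leq K\|Cw\|_{L_{2}(Y)}\|B^{*}w^{*}\|_{L_{2}(Y)} .
\]
By the energy estimates, the functions $w/|w(0)|$ and $w^{*}$ are uniformly bounded in $L_{2}(0,t;\HH_{1})\cap L_{\infty}(0,t;\HH)$. Hence the two norms on the right are $O(|w(0)|)$ and $O(1)$. Inequality \eqref{EQ: Ehrling} applies to $C$ or to $B^{*}$, and $|Y|\to0$. So one of these two bounds improves from $O$ to $o$ as $\rho\to0$, uniformly in $\zeta$. This proves \textbf{(L1)}.

Thus $z_{0}$ is even and $z_{1}$ is odd. By Proposition \ref{PROP: Parity} there is no reducing manifold. \qed
\end{poB}

\section{Parabolic problems in arbitrary domains}
\label{SEC: Applications}

Let $\Omega\subset\RR^{d}$ be a bounded Lipschitz domain and $\HH=L_{2}(\Omega)$. All nonlinearities below are assumed to satisfy \textbf{(S2)}, with an arbitrary constant $\Lambda$.

\subsection{Boundary controls}
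Consider the problem
\begin{equation}
\label{EQ: Boundary}
\begin{split}
&u_{t}=\operatorname{div}(\mathsf{a}(x)\nabla u)-\mathsf{a}_{0}(x)u\quad\text{in }\Omega,\\
&\mathsf{a}(x)\nabla u\cdot\mathbf{n}=\sum_{i=1}^{n}\phi_{i}(x)f_{i}(\vartheta^{t}q,y_{1},\ldots,y_{n})\quad\text{on }\partial\Omega,\\
&y_{i}=\int_{\Omega}\rho_{i}u\,dx+\int_{\partial\Omega}\widetilde\rho_{i}u\,dS .
\end{split}
\end{equation}
Here the symmetric matrix $\mathsf{a}$ and the function $\mathsf{a}_{0}$ are measurable, bounded and uniformly positive, $\phi_{i},\widetilde\rho_{i}\in L_{2}(\partial\Omega)$ and $\rho_{i}\in L_{2}(\Omega)$. Then $\HH_{1}=W^{1,2}(\Omega)$, and by the trace theorem $B$ and $C$ are bounded operators of finite rank. By Theorem \ref{TH: Unconditional}, \textit{problem \eqref{EQ: Boundary} has inertial manifolds with arbitrarily large exponents in every dimension $d$.}

A source $g(\vartheta^{t}q)$ with a bounded continuous $g\colon\mathcal{Q}\to\HH$ may be added to the equation. Indeed, the function $v_{0}(q):=\int_{-\infty}^{0}e^{As}g(\vartheta^{s}q)ds$ is bounded and continuous with values in $\HH_{1}$, and $u-v_{0}(\vartheta^{t}q)$ satisfies an equation of the form \eqref{EQ: Main}. So the heated rod of \cite{Anikushin2020} always admits a finite-dimensional reduction, with no monotonicity, stabilizability or frequency assumption. The frequency condition of \cite{Anikushin2020} serves there to make the reduction one-dimensional.

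\subsection{Pointwise nonlinearities concentrated on a measure}
Let $A$ be given by a symmetric coercive form on $W^{m,2}(\Omega)$, where $2m>d$. Let $\varrho$ be any finite positive Borel measure on $\overline\Omega$. Consider the equation
\[
u_{t}+Au=f(\vartheta^{t}q,u(t,x))\,\varrho
\]
with a scalar function $f$. Here $\Xi=\MM=L_{2}(\varrho)$, $C$ is the restriction operator and $B=C^{*}$. For an orthonormal basis $\{v_{k}\}$ of $\HH_{1}$ the sum $\sum_{k}|v_{k}(x)|^{2}=|\delta_{x}|_{-1}^{2}$ is bounded on $\overline\Omega$ by the Sobolev embedding. So $C$ and $B$ are Hilbert--Schmidt, and Theorem \ref{TH: Unconditional} applies. For example, this covers fourth-order equations in three-dimensional domains with a pointwise nonlinear condition on the whole boundary.

\subsection{Finitely many actuators or finitely many sensors}
Let $A$ be the Dirichlet Laplacian and $\beta=\gamma=0$. Suppose that only one of the operators $B$ and $C$ has finite rank, while the other is the identity. An example is
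\[
u_{t}=\Delta u+\sum_{i=1}^{n}\phi_{i}(x)f_{i}(\vartheta^{t}q,u)
\]
with $\phi_{i}\in L_{2}(\Omega)$ and arbitrary Lipschitz functionals $f_{i}$ on $L_{2}(\Omega)$. Here $r=2$. If $(g_{k})\in\ell^{2}$, then $\lambda_{k}=o(k^{1/2})$ by the Cauchy--Schwarz inequality. But $\lambda_{k}\geq\delta k^{2/d}$ for some $\delta>0$. Thus Theorem \ref{TH: Criterion} gives inertial manifolds whenever $d\leq4$.

\section{A rod with a Dirichlet feedback}
\label{SEC: Rod}

We study \eqref{EQ: Rod} in $\HH=L_{2}(0,1)$ for $a\geq0$ and a smooth function $f$ that is bounded together with $f'$ and $f''$.

\subsection{The semi-flow and its linearization}
Let $A=-\partial_{x}^{2}$ with the conditions $v'(0)=av(0)$ and $v(1)=0$. Its eigenvalues are of order $k^{2}$, and $|e_{k}(0)|\leq K$, $|e_{k}'(1)|\leq Kk$. The solution of the heat equation with $u_{x}(t,0)=au(t,0)$ and $u(t,1)=\xi(t)$ is
\begin{equation}
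\label{EQ: RodSolution}
u(t)=e^{-At}u_{0}+\int_{0}^{t}U(t-s)\xi(s)ds,\qquad U(t):=-\sum_{k}e^{-\lambda_{k}t}e_{k}'(1)e_{k}.
\end{equation}
The eigenfunction expansions give
\begin{equation}
\label{EQ: RodBounds}
|A^{\sigma}U(t)|\leq Kt^{-3/4-\sigma}e^{-\lambda_{1}t/2}\ \ (0\leq\sigma\leq\tfrac18),\qquad |(e^{-At}u_{0})(0)|\leq Kt^{-1/4}|u_{0}| .
\end{equation}
The Laplace transform of $U$ is $\widehat U(p)(x)=\chi(p,x)/\chi(p,1)$, where
\[
\chi(p,x):=\cosh(x\sqrt p)+a\,\frac{\sinh(x\sqrt p)}{\sqrt p}.
\]
For $0\leq x\leq1/2$ it is $O(e^{-\delta\sqrt{|p|}})$ in the sector $|\arg p|\leq3\pi/4$. Inverting the transform along a sectorial contour, we see that $U(t)(x)$ is bounded for $t>0$ and these $x$.

Put $\mathsf{k}(t):=U(t)(0)$. Then \eqref{EQ: Rod} amounts to \eqref{EQ: RodSolution} with $\xi=f(y)$, where $y(t)=u(t,0)$ solves the Volterra equation with a bounded kernel
\begin{equation}
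\label{EQ: Volterra}
y(t)=(e^{-At}u_{0})(0)+\int_{0}^{t}\mathsf{k}(t-s)f(y(s))ds .
\end{equation}
This equation has a unique locally integrable solution. By Gronwall's inequality, the solutions for the data $u_{0}$ and $\widetilde u_{0}$ satisfy
\begin{equation}
\label{EQ: Signal}
|y(t)-\widetilde y(t)|\leq K_{T}\,t^{-1/4}|u_{0}-\widetilde u_{0}|,\qquad0<t\leq T .
\end{equation}
So we get a continuous semi-flow $\varphi^{t}$ in $\HH$. By \eqref{EQ: RodBounds}, the integral in \eqref{EQ: RodSolution} is uniformly bounded in $\HH_{1/4}$. Hence \textbf{(D)} holds.

The stationary points are the functions $y_{0}(1+ax)$ with $f(y_{0})=(1+a)y_{0}$. For $\mu\in\RR$ let $L_{\mu}$ be the operator $\partial_{x}^{2}$ with the conditions $v'(0)=av(0)$ and $v(1)=\mu v(0)$.

\begin{lemma}
\label{LEM: RodLinearization}
The stationary point $y_{0}(1+ax)$ satisfies \textbf{(L1)} with $L=L_{\mu}$, where $\mu=f'(y_{0})$.
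\end{lemma}
\begin{proof}
Formulas \eqref{EQ: RodSolution} and \eqref{EQ: Volterra} with $\mu y$ in place of $f(y)$ define a linear semigroup $T(t)$. It is bounded near $t=0$, because $\int_{0}^{t}(t-s)^{-3/4}s^{-1/4}ds$ does not depend on $t$. It is strongly continuous on $\mathcal{D}(A)$, where $y$ is locally bounded, and hence on $\HH$. The Laplace transform of $T(t)u_{0}$ equals
\[
(p+A)^{-1}u_{0}+\frac{\mu\,((p+A)^{-1}u_{0})(0)}{1-\mu/\chi(p,1)}\,\widehat U(p)=(p-L_{\mu})^{-1}u_{0},
\]
so the generator is $L_{\mu}$. In the sector $|\arg p|\leq3\pi/4$ the eigenfunction expansions give $|\widehat U(p)|\leq K|p|^{-1/4}$ and $|((p+A)^{-1}u_{0})(0)|\leq K|p|^{-3/4}|u_{0}|$. Thus the resolvent is $O(|p|^{-1})$ for large $p$ in this sector, and it is compact. Therefore $T(t)$ is analytic, and it is compact and injective for $t>0$.

Fix $t>0$ and let $u_{0},\widetilde u_{0}$ lie within distance $\rho$ of the stationary point. By \eqref{EQ: Signal} and the boundedness of $f''$, the function $\eta:=f(y)-f(\widetilde y)-\mu(y-\widetilde y)$ satisfies
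\[
|\eta(s)|\leq K\rho\,s^{-1/2}|u_{0}-\widetilde u_{0}|,\qquad0<s\leq t .
\]
Let $y_{L}$ be the solution of the linear Volterra equation with the datum $u_{0}-\widetilde u_{0}$. Then $z:=y-\widetilde y-y_{L}$ satisfies $z=\mathsf{k}*(\mu z+\eta)$, whence $|z|\leq K\rho|u_{0}-\widetilde u_{0}|$ on $(0,t]$. Finally, by \eqref{EQ: RodBounds},
\[
\varphi^{t}(u_{0})-\varphi^{t}(\widetilde u_{0})-T(t)(u_{0}-\widetilde u_{0})=\int_{0}^{t}U(t-s)(\mu z(s)+\eta(s))ds
\]
is $O(\rho|u_{0}-\widetilde u_{0}|)$ in $\HH$. \qed
\end{proof}

\subsection{Spectra at the stationary points}
The characteristic determinant of $L_{\mu}$ is $\chi(p,1)-\mu$. Its zeros are the eigenvalues, and their orders are the algebraic multiplicities (see Chapter I of \cite{Naimark1967}). With $p=-z^{2}$ the characteristic equation becomes
\begin{equation}
\label{EQ: Char}
\cos z+a\,\frac{\sin z}{z}=\mu .
\end{equation}

\begin{lemma}
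\label{LEM: RodSpectrum}
There are $\tau>0$ and $a_{0}>0$ such that for all $a\in(0,a_{0})$ outside a countable set the following holds.
\begin{enumerate}
\item[1)] For $\mu=-\cosh\tau$ the operator $L_{\mu}$ satisfies \textbf{(L2)} and has no real eigenvalues.
\item[2)] For $\mu=\cosh\tau$ the operator $L_{\mu}$ satisfies \textbf{(L2)} and has exactly one real eigenvalue. This eigenvalue is positive and greater than the real parts of the others.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\tau>0$ be arbitrary for the moment. For $a=0$ the roots of \eqref{EQ: Char} are simple and equal to $\pm z_{n}$, where $z_{n}=\pi n+i\tau$. The integer $n$ runs over the odd numbers in case 1) and over the even numbers in case 2).

Take $0<\varepsilon<\min(1,\tau,1/\tau)$. Outside the discs of radius $\varepsilon$ around the roots we have $|\cos z-\mu|\geq a_{0}e^{|\operatorname{Im}z|}$ for some $a_{0}>0$. Also $|z^{-1}\sin z|\leq e^{|\operatorname{Im}z|}$ everywhere. By Rouch\'{e}'s theorem, for complex $|a|<a_{0}$ each disc contains exactly one root, and there are no other roots. So the eigenvalues are simple and have the form $p_{n}(a)=-z_{n}(a)^{2}$, where $z_{n}(a)$ is analytic in $|a|<a_{0}$ and $|z_{n}(a)-z_{n}|<\varepsilon$.

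Let $a$ be real. For $n\neq0$ the root $z_{n}(a)$ is neither real nor purely imaginary, so $p_{n}(a)$ is not real. In case 2) the symmetry $z\mapsto-\overline z$ shows that $z_{0}(a)$ is purely imaginary. So $p_{0}(a)$ is real and positive, and for $n\neq0$
\[
\operatorname{Re}p_{n}(a)\leq(\tau+\varepsilon)^{2}-(2\pi-\varepsilon)^{2}<(\tau-\varepsilon)^{2}\leq p_{0}(a).
\]

It remains to ensure the second part of \textbf{(L2)}. For a finite set $I$ of admissible non-zero indices with an odd number of elements put $S_{I}(a):=\sum_{n\in I}\operatorname{Im}p_{n}(a)$. These are countably many real analytic functions on $(-a_{0},a_{0})$. It suffices to choose $\tau$ so that none of them vanishes identically.

In case 1) we have $S_{I}(0)=-2\pi\tau\sum_{n\in I}n\neq0$, since the last sum is odd.

In case 2) we differentiate \eqref{EQ: Char} twice at $a=0$ and find
\[
z_{n}'(0)=\frac1{z_{n}},\qquad z_{n}''(0)=\frac{\cot z_{n}}{z_{n}^{2}}-\frac{2}{z_{n}^{3}},\qquad\frac12p_{n}''(0)=\frac1{z_{n}^{2}}-\frac{\cot z_{n}}{z_{n}} .
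\]
Since $\cot z_{n}=-i\coth\tau$, this gives
\begin{equation}
\label{EQ: Second}
\frac12S_{I}''(0)=\coth\tau\sum_{n\in I}\frac{\pi n}{\tau^{2}+\pi^{2}n^{2}}-\sum_{n\in I}\frac{2\pi n\tau}{(\tau^{2}+\pi^{2}n^{2})^{2}} .
\end{equation}
The set $I$ has an odd number of elements and does not contain zero. So there is $n\in I$ with $-n\notin I$, and the first sum is a non-zero rational function of $\tau$. The function $\coth\tau$ is not rational, so \eqref{EQ: Second} has at most countably many zeros $\tau>0$. We choose $\tau$ outside the union of these sets over all $I$. \qed
\end{proof}

\begin{poC}
Take $\tau$ and $a$ from Lemma \ref{LEM: RodSpectrum}, and a trigonometric polynomial $f$ with
\[
f(0)=0,\qquad f'(0)=-\cosh\tau,\qquad f(1)=1+a,\qquad f'(1)=\cosh\tau .
\]
The semi-flow satisfies \textbf{(D)} and so has a compact global attractor. By Lemmas \ref{LEM: RodLinearization} and \ref{LEM: RodSpectrum}, the stationary point $0$ is even and the stationary point $1+ax$ is odd. By Proposition \ref{PROP: Parity} there is no reducing manifold. \qed
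\end{poC}

\appendix
\section{Subspaces that remain in a cone}
\label{SEC: Appendix}

We use the following standard property of a $C_{0}$-semigroup $T(t)$ that is compact for $t>0$ (see Section V.3 of \cite{EngelNagel2000}). The spectrum of its generator consists of eigenvalues of finite multiplicity, and only finitely many of them lie in any right half-plane. If none lies on the line $\operatorname{Re}p=-\rho$, then the space is a direct sum $Y\oplus Z$ of closed invariant subspaces, where $\dim Y<\infty$ and for some $\rho'>\rho$
\begin{equation}
\label{EQ: Dichotomy}
|T(t)y|\geq K^{-1}e^{-\rho t}|y|,\qquad|T(t)z|\leq Ke^{-\rho't}|z|\qquad(y\in Y,\ z\in Z,\ t\geq0).
\end{equation}

\begin{lemma}
\label{LEM: Linear}
Let $T(t)$ be a $C_{0}$-semigroup in a real Hilbert space $\mathbb{E}$, compact and injective for $t>0$. Suppose that its generator $L$ satisfies \textbf{(L2)} and has no real eigenvalues. Let $X\subset\mathbb{E}$ be a subspace of dimension $n$ and let $P\colon\mathbb{E}\to\RR^{n}$ be a bounded linear map. Assume that for some $R$ and $t_{0}$
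\begin{equation}
\label{EQ: ConeApp}
|v|\leq R|Pv|\quad\text{for all }v\in T(t)X,\ t\geq t_{0}.
\end{equation}
Then $n$ is even.
\end{lemma}
\begin{proof}
Suppose that $n$ is odd. There is $\delta>0$ such that $|T(1)v|\geq\delta|v|$ whenever $|v|\leq R|Pv|$. Otherwise we would find unit vectors $v_{k}$ with $|Pv_{k}|\geq1/R$ and $T(1)v_{k}\to0$. A weak limit point of this sequence would be a non-zero element of $\operatorname{Ker}T(1)$.

Take the splitting \eqref{EQ: Dichotomy} with $e^{-\rho}<\delta$. For a non-zero $v\in X$ we have $|T(t_{0}+k)v|\geq\delta^{k}|T(t_{0})v|>0$ for $k=1,2,\ldots$, so $X\cap Z=\{0\}$. Thus the projection $X_{0}$ of $X$ to $Y$ along $Z$ has dimension $n$. Moreover, for $v=y+z\in X$ we have $|z|\leq K|y|$, and hence $|T(t)z|\leq Ke^{-(\rho'-\rho)t}|T(t)y|$. It follows that for large $t$ inequality \eqref{EQ: ConeApp} holds on $T(t)X_{0}$ with $2R$ in place of $R$.

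Let $x_{1},\ldots,x_{n}$ be a basis of $X_{0}$ and put
\[
x(t):=T(t)x_{1}\wedge\ldots\wedge T(t)x_{n},\qquad\Delta(t):=\det\bigl(PT(t)x_{1},\ldots,PT(t)x_{n}\bigr).
\]
For large $t$ all singular values of $P$ on $T(t)X_{0}$ are at least $(2R)^{-1}$. Therefore
\begin{equation}
\label{EQ: Det}
|\Delta(t)|\geq(2R)^{-n}|x(t)| .
\end{equation}

The function $x(t)$ is a non-zero solution of a linear equation with constant coefficients in $\bigwedge^{n}Y$. The eigenvalues of this equation are sums of $n$ distinct eigenvalues of $L$, and by \textbf{(L2)} none of them is real. The equation is diagonalizable, since the eigenvalues of $L$ are simple. Hence for some $\sigma\in\RR$
\[
e^{-\sigma t}x(t)=\sum_{\omega}e^{i\omega t}x_{\omega}+o(1)\quad\text{as }t\to+\infty,
\]
where the sum is finite and non-empty, all $\omega$ are non-zero, and the vectors $x_{\omega}$ are linearly independent. In particular, $e^{-\sigma t}|x(t)|$ is bounded away from zero.

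By \eqref{EQ: Det}, for large $t$ the real continuous function $e^{-\sigma t}\Delta(t)$ has a constant sign and is bounded away from zero. But $\Delta(t)$ is a fixed linear functional of $x(t)$. So $e^{-\sigma t}\Delta(t)$ differs by $o(1)$ from a trigonometric sum with zero mean value. This is a contradiction. \qed
\end{proof}

\end{document}
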